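\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\T}{{\cal T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{The spectrum for large sets of $t$-$(k,\lambda)$-GDDs of type $g^u$,\\ up to finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every block size $k$, we prove that the necessary conditions for a large set of $t$-$(k,\lambda)$-GDDs of type $g^u$, and those for a simple $t$-$(k,\lambda)$-GDD of type $g^u$, are sufficient for all but finitely many $(t,\lambda,g,u)$. The designs can be taken to be resolvable whenever $k$ divides $gu$, and the large sets of minimum index of all strengths can be nested in one another.
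\end{abstract}

\section{Introduction}

Let $X$ be a set of $gu$ {\it points}, divided into $u$ {\it groups} of size $g$. A subset of $X$ is {\it transverse} if no two of its points lie in the same group, and $\T_i$ denotes the family of transverse $i$-subsets. Let $0\le t\le k\le u$. A {\it group divisible design} $t$-$(k,\lambda)$-GDD$(g^u)$ is a multiset of members of $\T_k$, the {\it blocks}, that covers every member of $\T_t$ exactly $\lambda$ times. Its {\it strength} is $t$ and its {\it index} is the positive integer $\lambda$. For $\lambda=1$ these designs are also known as H-designs.

A design is {\it simple} if it has no repeated block, and {\it resolvable} if its blocks can be split into partitions of $X$. A {\it large set} $t$-$(k,\lambda)$-LGDD$(g^u)$ is a partition of $\T_k$ into $t$-$(k,\lambda)$-GDD$(g^u)$s. We call $\lambda$ {\it $t$-admissible} if
\begin{equation}\label{adm}
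\lambda g^{t-i}\binom{u-i}{t-i}\equiv 0 \pmod{\binom{k-i}{t-i}}\qquad\text{for } 0\le i\le t.
\end{equation}
Each member of $\T_t$ lies in exactly
$$\Delta_t=g^{k-t}\binom{u-t}{k-t}$$
members of $\T_k$. Counting the blocks through a transverse set gives the usual necessary conditions.

\begin{theorem}\label{Ne}
If a simple $t$-$(k,\lambda)$-GDD$(g^u)$ exists, then $\lambda$ is $t$-admissible and $\lambda\le\Delta_t$. If a $t$-$(k,\lambda)$-LGDD$(g^u)$ exists, then moreover $\Delta_t\equiv0\pmod\lambda$.
\end{theorem}

For triple systems the converse was settled by Niu, Cao and Javadi. They built on the case $\lambda=1$, which Lei \cite{Lei} completed after work of Lu, Teirlinck and others.

\begin{theorem}\label{NCJ}{\rm(\cite{NCJ})}
For $(t,k)=(2,3)$ the conditions of Theorem~\ref{Ne} are sufficient, except that there is no $2$-$(3,1)$-LGDD$(1^7)$.
\end{theorem}

Strength one is covered by a theorem of Baranyai \cite{Bar}. For $t\ge2$ and larger blocks, the closest results known to us concern $g=1$ or special numbers of groups.

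\begin{theorem}\label{Known}
1. For $g=1$ and $u$ sufficiently large in terms of $k$, the conditions of Theorem~\ref{Ne} are sufficient {\rm\cite[Theorem 1.2]{K2}}.

\noindent 2. For $g=1$ and sufficiently large $u\equiv k \pmod{{\rm lcm}(1,\dots,k)}$, the family $\T_k$ splits into Steiner systems of strength $k-1$, each of these splits into Steiner systems of strength $k-2$, and so on down to strength $1$ {\rm\cite[Theorem 1.3]{K2}}.

\noindent 3. A $3$-$(4,1)$-LGDD$(g^u)$ exists if $g\ge2$ and $u\ge4$ is a power of $2$. It also exists for $u\in\{5,6,7\}$ whenever {\rm(\ref{adm})} holds, except possibly when $u=5$ and $g\equiv2\pmod4$ {\rm(see \cite{EZ})}.
\end{theorem}

For a single design of index one, Moh\'acsy \cite{Mo} treated $t=2$ with $u$ fixed and $g$ large. Wang, Li and Shi \cite{WLS} treated every $t$ with $g$ fixed and $u$ large, even under an additional distance condition. When $u=k$ the designs are orthogonal arrays, and for large $g$ they are supplied by \cite[Theorem 1.7]{K2}.

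We extend Theorem~\ref{NCJ} to every strength and block size. In the next three theorems $k\ge2$, and $v_0(k)$ is a constant that depends on $k$ {\it alone}. Thus $g$, $u$ and $\lambda$ may vary in any way, and for each $k$ only finitely many parameter sets are left out.

\begin{theorem}\label{Main-L}
Let $1\le t<k\le u$ and $gu\ge v_0(k)$. A $t$-$(k,\lambda)$-LGDD$(g^u)$ exists if and only if $\lambda$ is $t$-admissible and $\Delta_t\equiv0\pmod\lambda$. One with all members resolvable exists if and only if, in addition, $gu\equiv0\pmod k$.
\end{theorem}

\begin{theorem}\label{Main-S}
Let $1\le t<k\le u$ and $gu\ge v_0(k)$. A simple $t$-$(k,\lambda)$-GDD$(g^u)$ exists if and only if $\lambda$ is $t$-admissible and $\lambda\le\Delta_t$. A simple resolvable one exists if and only if, in addition, $gu\equiv0\pmod k$.
\end{theorem}

Both follow from one statement that has no divisibility hypothesis. The $t$-admissible integers are the multiples of the least positive one, which we denote by $\lambda_t$. A {\it complete resolution of type $g^u$} is a sequence $\Pi_1,\dots,\Pi_k$ of partitions of $\T_k$, each refining the next, such that $\Pi_t$ is a $t$-$(k,\lambda_t)$-LGDD$(g^u)$ for every $t$.

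\begin{theorem}\label{Main-R}
If $u\ge k$ and $gu\ge v_0(k)$, then there is a complete resolution of type $g^u$.
\end{theorem}

The name is taken from Keevash \cite{K2}. His result, Theorem~\ref{Known}(2), is the case $g=\lambda_1=\dots=\lambda_k=1$. For $k=3$, Theorem~\ref{Main-L} shows that the large sets of Theorem~\ref{NCJ} with $3\mid gu$ can be made resolvable, with finitely many exceptions. It also settles all but finitely many of the cases left open in Theorem~\ref{Known}(3). We do not obtain an explicit $v_0(k)$, and unlike \cite{NCJ} we do not list the exceptions. They cannot be avoided, and a list for all $k$ would determine the orders of all finite projective planes (see the end of Section 4).

The one deep result that we use is a hypergraph decomposition theorem of Keevash, quoted as Theorem~\ref{Kee}. The encoding in Section 2 is his encoding of complete resolutions \cite[Section 1.2]{K2}, with groups and multiplicities added. The resulting hypergraph does not in general satisfy the hypotheses of Theorem~\ref{Kee}, so we apply that theorem to auxiliary hypergraphs, in order to reduce the problem to finitely many ingredients. This reduction is modelled on Wilson's theory of PBD closure \cite{W72}. The ingredients come from a version of the block spreading method of Wilson \cite{W74}, which was extended to higher strength by Blanchard \cite{Bl1,Bl2} and applied to GDDs by Moh\'acsy and Ray-Chaudhuri \cite{MR}.

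Section 2 turns complete resolutions into tilings and solves the tiling problem over the integers. Section 3 contains the two constructions. Theorems~\ref{Main-R} and \ref{Main-L} are proved in Section 4, and Theorem~\ref{Main-S} in Section 5.

\section{Complete resolutions and tilings}

From now on $k\ge2$ is fixed and $u\ge k$. Write $[n]=\{1,\dots,n\}$, $U=[u]$ and $X=U\times[g]$, the groups being the sets $\{a\}\times[g]$. Put
$$\Lambda(g,u)=(\lambda_0,\dots,\lambda_k),\qquad
\rho_t=\frac{g(u-t+1)}{k-t+1},\qquad n_t=\frac{\lambda_t\rho_t}{\lambda_{t-1}}\qquad(1\le t\le k).$$
Since $\rho_{i+1}\cdots\rho_t=g^{t-i}\binom{u-i}{t-i}/\binom{k-i}{t-i}$, condition (\ref{adm}) says that $\lambda\rho_{i+1}\cdots\rho_t\in\Z$ for $0\le i\le t$.

\begin{lemma}\label{arith}
1. We have $\lambda_0=\lambda_k=1$, and every $\lambda_t$ divides $k!$. In particular, $\Lambda(g,u)$ takes only finitely many values.

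\noindent 2. Every $n_t$ is an integer, and $gu/(k\cdot k!)\le n_t\le k!\,gu$.

\noindent 3. We have $\lambda_tn_{t+1}\cdots n_k=\Delta_t$ for $0\le t\le k$.

\noindent 4. If $d=\gcd(g,k!)$, then $\Lambda(g,u)=\Lambda(d,u)$.
\end{lemma}

\begin{proof}
1. The moduli in (\ref{adm}) divide $k!$, and they equal $1$ when $t\in\{0,k\}$.

2. The number $\lambda_t\rho_t$ is a $(t-1)$-admissible integer, so it is a multiple of $\lambda_{t-1}$. The bounds follow from part 1 and $gu/k\le\rho_t\le gu$.

3. The product telescopes to $\lambda_k\rho_{t+1}\cdots\rho_k=\Delta_t$.

4. Every prime either has the same exponent in $g$ and $d$, or has exponent in both at least as large as in $k!$. Hence $\gcd(c,g^j)=\gcd(c,d^j)$ for all $c\mid k!$ and $j\ge0$. So (\ref{adm}) has the same solutions $\lambda$ for $g$ as for $d$.
\end{proof}

A {\it $k$-multigraph} is a multiset of $k$-subsets ({\it edges}) of a finite vertex set. It is a {\it $k$-graph} if no edge is repeated. Sums and multiples of multigraphs are formed by adding and multiplying multiplicities.

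Suppose that the vertex set of a $k$-multigraph is divided into sets $X',Y_1,\dots,Y_k$. For a $k$-subset $B$ of $X'$ and $y=(y_1,\dots,y_k)\in Y_1\times\dots\times Y_k$, the {\it tile} $F(B,y)$ is the $k$-graph on $B\cup\{y_1,\dots,y_k\}$ with the $2^k$ edges
$$T\cup\{y_{|T|+1},\dots,y_k\},\qquad T\subseteq B.$$
A {\it tiling} of the multigraph is an expression of it as a sum of tiles.

Now take $X'=X$ and $|Y_t|=n_t$. Let $\Gamma(g,u)$ be the $k$-multigraph whose edges are the sets
\begin{equation}\label{edge}
T\cup\{y_{t+1},\dots,y_k\}\qquad(0\le t\le k,\ T\in\T_t,\ y_j\in Y_j),
\end{equation}
where the edge (\ref{edge}) has multiplicity $\lambda_t$.

\begin{lemma}\label{encode}
If $\Gamma(g,u)$ has a tiling, then there is a complete resolution of type $g^u$.
\end{lemma}

\begin{proof}
The only edge of $F(B,y)$ inside $X$ is $B$. As $\lambda_k=1$, the tiling consists of exactly one tile $F(B,y(B))$ for each $B\in\T_k$. Let $\Pi_t$ be the partition of $\T_k$ according to the last $k-t$ coordinates of $y(B)$. Then $\Pi_t$ refines $\Pi_{t+1}$. The number of blocks through $T\in\T_t$ in the class with coordinates $(y_{t+1},\dots,y_k)$ is the number of tiles that use the edge (\ref{edge}), and this is $\lambda_t$.
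\end{proof}

A {\it signed} $t$-$(k,\lambda)$-GDD$(g^u)$ is a function $w:\T_k\to\Z$ with $\sum_{B\supseteq T}w(B)=\lambda$ for every $T\in\T_t$. We start from a theorem of Graver and Jurkat and of Wilson.

\begin{theorem}\label{GJW}{\rm(\cite{GJ,W73})}
Let $0\le t\le\kappa$ and $v\ge\kappa+t$. If $\binom{\kappa-i}{t-i}$ divides $\lambda\binom{v-i}{t-i}$ for $0\le i\le t$, then there is a signed $t$-$(\kappa,\lambda)$-GDD$(1^v)$.
\end{theorem}

The same conclusion holds for $\kappa\le v<\kappa+t$. Indeed, give every $\kappa$-set the weight $c=\lambda/\binom{v-t}{\kappa-t}$. For $i\le t$, the sets through a given $i$-set have total weight $\mu_i=\lambda\binom{v-i}{t-i}/\binom{\kappa-i}{t-i}\in\Z$. Exactly one $\kappa$-set misses a given $(v-\kappa)$-set, so inclusion--exclusion gives $c=\sum_{i=0}^{v-\kappa}(-1)^i\binom{v-\kappa}{i}\mu_i\in\Z$.

\begin{lemma}\label{signed}
Let $0\le t\le k\le u$. If $\lambda$ is $t$-admissible, then there is a signed $t$-$(k,\lambda)$-GDD$(g^u)$.
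\end{lemma}

\begin{proof}
Let $A\subseteq U$ with $|A|=i\le t$. For $i\le j\le t$, condition (\ref{adm}) shows that $\binom{k-j}{t-j}$ divides $\lambda g^{t-i}\binom{u-j}{t-j}$. So there is a signed $(t-i)$-$(k-i,\lambda g^{t-i})$-GDD$(1^{u-i})$ on $U\setminus A$. Call it $w_A$.

Take a variable $x_{a,j}$ for each point $(a,j)$, and for $B\subseteq X$ let $x^B$ be the product of the variables of $B$. Put $\sigma_a=\sum_{j=1}^gx_{a,j}$ and $\delta_a=\sigma_a-gx_{a,1}$, and consider
$$P=\sum_{A\subseteq U,\ |A|\le t}\ \prod_{a\in A}\delta_a\sum_{K\subseteq U\setminus A,\ |K|=k-|A|}w_A(K)\prod_{a\in K}x_{a,1}.$$
Then $P=\sum_{B\in\T_k}w(B)x^B$ for some integers $w(B)$.

Add $1$ to every variable and take the homogeneous part of degree $t$. The second expression for $P$ gives $\sum_{T\in\T_t}\big(\sum_{B\supseteq T}w(B)\big)x^T$. The substitution fixes each linear form $\delta_a$, so the first expression gives
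\begin{align*}
\sum_{|A|\le t}\ \prod_{a\in A}\delta_a\sum_{S\subseteq U\setminus A,\ |S|=t-|A|}\lambda g^{t-|A|}\prod_{a\in S}x_{a,1}
&=\lambda\sum_{S\subseteq U,\ |S|=t}\ \prod_{a\in S}(\delta_a+gx_{a,1})\\
&=\lambda\sum_{S\subseteq U,\ |S|=t}\ \prod_{a\in S}\sigma_a=\lambda\sum_{T\in\T_t}x^T.
\end{align*}
Comparing coefficients shows that $w$ is as required.
\end{proof}

\begin{lemma}\label{multiple}
Let $g\ge1$ and $u\ge k$. Then $p\,\Gamma(g,u)$ has a tiling for every sufficiently large integer $p$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(g,u)$. Sums over $(B,y)$ range over $\T_k\times Y_1\times\dots\times Y_k$.

{\bf Step 1:} Let $1\le t\le k$, and let $w$ be a signed design of strength $t$ and index $\lambda_t$. By double counting, $w$ is also a signed design of strength $t-1$ and index $\lambda_t\rho_t=n_t\lambda_{t-1}$. Lemma~\ref{signed} gives a signed design $w'$ of strength $t-1$ and index $\lambda_{t-1}$. So $w$ is a sum of $n_t$ signed designs of strength $t-1$ and index $\lambda_{t-1}$, namely $w-(n_t-1)w'$ and $n_t-1$ copies of $w'$. Label these by the elements of $Y_t$.

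Start with the constant function $1$, which has strength $k$ and index $1$, and split in this way for $t=k,k-1,\dots,1$. We obtain functions $w_y:\T_k\to\Z$ such that, for fixed $y_{t+1},\dots,y_k$, the sum of $w_y$ over all $y_1,\dots,y_t$ is a signed design of strength $t$ and index $\lambda_t$. This means that
$$\sum_{(B,y)}w_y(B)F(B,y)=\Gamma.$$

{\bf Step 2:} Let $N=n_1\cdots n_k$. By Lemma~\ref{arith}(3), the edge (\ref{edge}) lies in $\Delta_tn_1\cdots n_t=N\lambda_t$ of the tiles $F(B,y)$. Hence $\sum_{(B,y)}F(B,y)=N\Gamma$.

{\bf Step 3:} Write $p=aN+b$ with $0\le b<N$. Then
$$p\Gamma=\sum_{(B,y)}\big(a+b\,w_y(B)\big)F(B,y),$$
and all coefficients are nonnegative when $p$ is large.
\end{proof}

\section{Constructions for tilings}

Our first construction exchanges the factor $p$ of Lemma~\ref{multiple} for an enlargement of the vertex set.

Let $G$ be a $k$-multigraph on $V$ and let $M$ be an $m$-set. The {\it lift} of $e\subseteq V$ by a map $z:e\to M$ is $\{(a,z_a):a\in e\}$. The {\it blow-up} $G[m]$ is the multigraph on $V\times M$ in which each of the $m^k$ lifts of an edge $e$ has the multiplicity of $e$. The {\it lift} of a $k$-graph by $z:V\to M$ consists of the lifts of its edges by $z$. A partition of $V$ induces a partition of $V\times M$, and with this convention a lift of a tile is a tile.

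\begin{construction}\label{spread}
Let $G$ be a $k$-multigraph on $V$ and let $p$ be a prime. Suppose that $pG=F_1+\dots+F_N$, where the $F_j$ are $k$-graphs. Then for every sufficiently large $D$, the multigraph $G[p^D]$ is a sum of lifts of the $F_j$.
\end{construction}

\begin{proof}
Take $M=\F=\F_{p^D}$, and let ${\rm Tr}:\F\to\F_p$ be the trace. The letter $e$ will denote a $k$-subset of $V$.

{\bf Step 1:} We choose distinct $\alpha_a\in\F$, $a\in V$, such that for each $a$ the elements
$$\beta_{a,e}=\prod_{b\in e\setminus\{a\}}(\alpha_a-\alpha_b)^{-1},\qquad e\ni a,$$
are linearly independent over $\F_p$. After multiplication by $\prod_{b\ne a}(\alpha_a-\alpha_b)$, a nontrivial relation becomes
$$\sum_{e\ni a}c_e\prod_{b\in V\setminus e}(\alpha_a-\alpha_b)=0,$$
with $c_e\in\F_p$ not all zero. The left side is a nonzero polynomial in the $\alpha$'s, because setting $\alpha_a=0$ turns the products into distinct monomials, up to sign. There are finitely many such polynomials, and they do not depend on $D$. Multiply them all together, along with all $\alpha_a-\alpha_b$ for $a\ne b$. Once $p^D$ exceeds the degree of this product, there is a point of $\F^V$ at which it does not vanish. This point is the required choice.

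{\bf Step 2:} Define $\F_p$-linear forms on $\F^V$ by
$$\ell_e(z)={\rm Tr}\Big(\sum_{a\in e}\beta_{a,e}z_a\Big).$$
The value $\ell_e(z)$ depends only on the restriction of $z$ to $e$. Suppose that $\sum_ec_e\ell_e=0$ with $c_e\in\F_p$. Evaluating at the vectors supported on one vertex $a$, and using the nondegeneracy of the trace, we get $\sum_{e\ni a}c_e\beta_{a,e}=0$. By Step 1 all $c_e$ vanish. So the $\ell_e$ are linearly independent, and their values can be prescribed arbitrarily.

{\bf Step 3:} An edge $e$ of multiplicity $\mu$ in $G$ belongs to $F_j$ for exactly $p\mu$ values of $j$. Give these $j$ labels $\gamma(e,j)\in\F_p$, using each label $\mu$ times. By Step 2, for each $j$ there is $z^j\in\F^V$ with $\ell_e(z^j)=\gamma(e,j)$ for all $e\in F_j$. Let $\cal C$ be the set of polynomials $f\in\F[x]$ of degree less than $k$ whose coefficient of $x^{k-1}$ has trace $0$. For every $j\in[N]$ and $f\in\cal C$, take the lift of $F_j$ by the map $a\mapsto z^j_a+f(\alpha_a)$.

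We check that these lifts sum to $G[p^D]$. All their edges are lifts of edges of $G$. Fix an edge $e$ of multiplicity $\mu$, a map $z:e\to\F$, and $j$ with $e\in F_j$. Exactly one polynomial $f$ of degree less than $k$ satisfies $f(\alpha_a)=z_a-z_a^j$ for all $a\in e$. By Lagrange's formula, its coefficient of $x^{k-1}$ is $\sum_{a\in e}\beta_{a,e}(z_a-z^j_a)$. Hence $f\in\cal C$ if and only if $\ell_e(z)=\gamma(e,j)$. This holds for exactly $\mu$ values of $j$, so the lift of $e$ by $z$ is used exactly $\mu$ times.
\end{proof}

Applying Lemma~\ref{multiple} and Construction~\ref{spread} with two different large primes gives our ingredients.

\begin{lemma}\label{coprime}
For all $g\ge1$ and $u\ge k$, there are coprime positive integers $m,m'$ such that $\Gamma(g,u)[m]$ and $\Gamma(g,u)[m']$ have tilings.
\end{lemma}

The second construction needs some notation. A {\it partitioned $k$-graph} is a $k$-graph $Q$ with an ordered partition $(V_1,\dots,V_s)$ of its vertex set. A {\it copy} of one partitioned $k$-graph in another is its image under an injection that takes edges to edges and the $j$th part into the $j$th part for every $j$.

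The {\it profile} of a set $e$ of vertices is $\iota(e)=(|e\cap V_1|,\dots,|e\cap V_s|)$. Let $I=I(Q)$ be the set of profiles of the edges. We call $Q$ {\it full} if every set with profile in $I$ is an edge. Let $\pi_Q(\bi)$ be the proportion of edges among the sets of profile $\bi$. The {\it degree vector} $d_Q(e)\in\Z^I$ records, for each $\bi\in I$, the number of edges of profile $\bi$ that contain $e$. Finally, $L_{\bj}(Q)$ is the subgroup of $\Z^I$ generated by the vectors $d_Q(e)$ with $\iota(e)=\bj$.

The following is \cite[Theorem 3.2]{K3} with density bound $1/2$. It is a case of \cite[Theorem 7.8]{K2}. We write $\varepsilon_j$ for the $j$th unit vector of $\Z^s$.

\begin{theorem}\label{Kee}{\rm(\cite{K2,K3})}
For every $q$ there are $c>0$ and $n^*$ with the following property, where $h=2^{50q^3}$. Let $H$ be a partitioned $k$-graph with $q$ vertices and $s$ parts. Let $Q$ be a partitioned $k$-graph with parts $V_1,\dots,V_s$ and $I(Q)=I(H)$. Suppose that $n>n^*$ and that

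{\rm(1)} $n/h\le|V_j|\le n$ for all $j$, and $\pi_Q(\bi)>1/2$ for all $\bi\in I(H)$;

{\rm(2)} for every $j$ and any $l\le h$ distinct $(k-1)$-sets $f_1,\dots,f_l$, the number of $x\in V_j$ for which all $f_i\cup\{x\}$ are edges of $Q$ is $(1\pm lc)|V_j|\prod_{i=1}^l\pi_Q(\iota(f_i)+\varepsilon_j)$;

{\rm(3)} $d_Q(e)\in L_{\iota(e)}(H)$ for every set $e$ of vertices of $Q$.

\noindent Then $Q$ is a sum of copies of $H$.
\end{theorem}

\begin{construction}\label{closure}
Let $\cal S$ be a family of full partitioned $k$-graphs, all with the same nonempty set $I$ of edge profiles. Suppose that

{\rm(a)} for some constant $C$, any two parts of a member of $\cal S$ differ in size by a factor of at most $C$;

{\rm(b)} the vectors $d_Q(\emptyset)$, $Q\in\cal S$, are proportional.

\noindent For each $Q\in\cal S$ let coprime positive integers $m_Q,m'_Q$ be given, and put
$${\cal R}=\{Q[m_Q],\,Q[m'_Q]:Q\in{\cal S}\}.$$
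Then every $Q\in\cal S$ with sufficiently many vertices is a sum of copies of members of $\cal R$.
\end{construction}

\begin{proof}
Sets of more than $k$ vertices have degree vector zero, so we need only consider the finitely many profiles $\bj$ with sum at most $k$.

{\bf Step 1:} Let $L_{\bj}=\sum_{R\in\cal R}L_{\bj}(R)\subseteq\Z^I$. If $e$ is a set of at most $k$ vertices of $Q\in\cal S$, then a lift of $e$ has degree vector $m^{k-|e|}d_Q(e)$ in $Q[m]$. Since $m_Q$ and $m'_Q$ are coprime,
\begin{equation}\label{inL}
d_Q(e)\in L_{\iota(e)}.
\end{equation}

{\bf Step 2:} Subgroups of $\Z^I$ are finitely generated. So there is a finite list $R_1,\dots,R_N$ of members of $\cal R$ with $L_{\bj}=\sum_{i}L_{\bj}(R_i)$ for every $\bj$. Let $H$ be their vertex-disjoint union, its $j$th part being the union of their $j$th parts. By repeating members of the list we may assume that $H$ has $q\ge C$ vertices. Note that $H$ does not depend on the member of $\cal S$ to be decomposed.

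A nonempty set inside one $R_i$ has the same degree vector in $H$ as in $R_i$, and every other nonempty set has degree vector zero. Hence $L_{\bj}(H)=L_{\bj}$ for $\bj\ne\mathbf 0$. By (b) the group $L_{\mathbf 0}$ has rank one. Its subgroup $L_{\mathbf 0}(H)=\Z\,d_H(\emptyset)$ is nonzero, so $bL_{\mathbf 0}\subseteq L_{\mathbf 0}(H)$ for some positive integer $b$.

{\bf Step 3:} Let $Q\in\cal S$ be large. By (\ref{inL}), $d_Q(\emptyset)=\sum_ia_id_{R_i}(\emptyset)$ for some integers $a_i$. Choose $c_i\equiv a_i\pmod b$ with $0\le c_i<b$. The graph $Q$ is full, and all its parts are large by (a). So it contains $c_i$ copies of $R_i$ for $1\le i\le N$, all vertex-disjoint. Delete their edges, and call the result $Q'$. The number of deleted edges is bounded independently of $Q$.

We verify the hypotheses of Theorem~\ref{Kee} for $H$ and $Q'$, with $n$ the size of the largest part. We have
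$$d_{Q'}(\emptyset)=\sum_i(a_i-c_i)d_{R_i}(\emptyset)\in bL_{\mathbf 0}\subseteq L_{\mathbf 0}(H).$$
For $e\ne\emptyset$, the difference $d_Q(e)-d_{Q'}(e)$ is zero or is the degree vector of $e$ in a deleted copy. With (\ref{inL}) this gives $d_{Q'}(e)\in L_{\iota(e)}=L_{\iota(e)}(H)$, so (3) holds. As $n\to\infty$ we have $\pi_{Q'}(\bi)\to1$ for all $\bi\in I$, and $h\ge C$, so (1) holds. In (2), both sides are zero if some $\iota(f_i)+\varepsilon_j$ lies outside $I$. Otherwise all but a bounded number of the vertices of $V_j$ are counted, and the product tends to $1$. So (2) holds for large $n$.

Therefore $Q'$ is a sum of copies of $H$, and $Q$ is a sum of copies of $R_1,\dots,R_N$.
\end{proof}

\section{The spectrum for $t$-$(k,\lambda)$-LGDD$(g^u)$}

We apply Construction~\ref{closure} twice, first with $u$ fixed and then with $g$ fixed. Afterwards we remove the dependence of the bounds on the fixed parameter.

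\begin{lemma}\label{fix-u}
For each $u\ge k$, the multigraph $\Gamma(g,u)$ has a tiling for all sufficiently large $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{arith}(1), it suffices to consider those $g$ for which $\Lambda(g,u)$ equals a given vector $(\lambda_0,\dots,\lambda_k)$. For each such $g$, let $Q_g$ be the $k$-graph obtained from $\Gamma(g,u)$ by forgetting multiplicities. Give it $u+k$ parts, namely the $u$ groups and $Y_1,\dots,Y_k$.

The graph $Q_g$ is full, with one edge profile for each subset of $U$. By Lemma~\ref{arith}(3), the number of edges with the profile belonging to a $t$-subset is
$$g^tn_{t+1}\cdots n_k=g^k\cdot\binom{u-t}{k-t}\Big/\lambda_t.$$
So the family ${\cal S}=\{Q_g\}$ satisfies condition (b) of Construction~\ref{closure}. It satisfies (a) by Lemma~\ref{arith}(2), because $u$ is fixed. Attach to $Q_g$ the two coprime integers of Lemma~\ref{coprime}.

For large $g$, it follows that $Q_g$ is a sum of copies of graphs $Q_{g'}[m]$ such that $\Lambda(g',u)=\Lambda(g,u)$ and $\Gamma(g',u)[m]$ has a tiling. Give every edge with $t$ points in $X$ the multiplicity $\lambda_t$. Then $Q_g$ becomes $\Gamma(g,u)$, and each copy of $Q_{g'}[m]$ becomes a copy of $\Gamma(g',u)[m]$. The copies respect the parts, so their tilings together form a tiling of $\Gamma(g,u)$.
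\end{proof}

\begin{lemma}\label{fix-g}
For each $g\ge1$, the multigraph $\Gamma(g,u)$ has a tiling for all sufficiently large $u$.
\end{lemma}

\begin{proof}
Again we consider only those $u$ for which $\Lambda(g,u)$ equals a given vector $(\lambda_0,\dots,\lambda_k)$. This time we shrink every group to one vertex. Let $Q_u$ have the $k+1$ parts $U,Y_1,\dots,Y_k$ and the edges
$$S\cup\{y_{t+1},\dots,y_k\}\qquad(0\le t\le k,\ S\subseteq U,\ |S|=t,\ y_j\in Y_j).$$
It is full, with one edge profile for each $t$. The number of edges of that profile is
$$\binom utn_{t+1}\cdots n_k=\binom uk\cdot\binom ktg^{k-t}\Big/\lambda_t.$$
So the family ${\cal S}=\{Q_u\}$ satisfies (b). It satisfies (a) by Lemma~\ref{arith}(2), because $g$ is fixed. By Lemma~\ref{coprime} and Construction~\ref{closure}, for large $u$ the graph $Q_u$ is a sum of copies of graphs $Q_{u'}[m]$ such that $\Lambda(g,u')=\Lambda(g,u)$ and $\Gamma(g,u')[m]$ has a tiling.

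For a partitioned $k$-graph $R$ with first part $W$, define a multigraph $R^*$ as follows. Replace $W$ by $W\times[g]$. Replace each edge $e$, where $e\cap W=\{a_1,\dots,a_t\}$, by the $g^t$ sets
$$\{(a_1,j_1),\dots,(a_t,j_t)\}\cup(e\setminus W),\qquad j_1,\dots,j_t\in[g],$$
each with multiplicity $\lambda_t$. This operation preserves sums and copies. We have $Q_u^*=\Gamma(g,u)$. Moreover, the map $((a,z),j)\mapsto((a,j),z)$ on the first part identifies $(Q_{u'}[m])^*$ with $\Gamma(g,u')[m]$. Hence $\Gamma(g,u)$ is a sum of copies of multigraphs that have tilings, and so it has a tiling.
\end{proof}

\begin{lemma}\label{uniform}
There is $u_0=u_0(k)$ such that $\Gamma(g,u)$ has a tiling for all $u\ge u_0$ and all $g\ge1$.
\end{lemma}

\begin{proof}
For type $m^k$ we have $\rho_t=m$, $\lambda_t=1$ and $n_t=m$ for all $t$. Thus $\Gamma(m,k)$ is the blow-up $F[m]$ of a single tile $F$. By Lemma~\ref{fix-u} there is $m_0=m_0(k)\ge1$ such that $F[m]$ has a tiling for all $m\ge m_0$. By Lemma~\ref{fix-g} there is $u_0\ge k$ such that $\Gamma(g,u)$ has a tiling whenever $g\le k!\,m_0$ and $u\ge u_0$.

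Now let $g>k!\,m_0$ and $u\ge u_0$. Put $d=\gcd(g,k!)$ and $m=g/d$, so that $d\le k!$ and $m>m_0$. By Lemma~\ref{arith}(4), the types $g^u$ and $d^u$ have the same $\lambda_t$. Hence each $n_t$ for $g^u$ is $m$ times the $n_t$ for $d^u$. The transverse sets for $g^u$ are the lifts of those for $d^u$, and therefore $\Gamma(g,u)\cong\Gamma(d,u)[m]$. Take a tiling $\Gamma(d,u)=\sum_jF_j$. Then $\Gamma(d,u)[m]=\sum_jF_j[m]$, and every $F_j[m]$ has a tiling.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Main-R}:}
Lemma~\ref{uniform} covers all $u\ge u_0$. For each $u$ with $k\le u<u_0$, Lemma~\ref{fix-u} covers all but finitely many $g$. So $\Gamma(g,u)$ has a tiling for all but finitely many pairs $(g,u)$. Choose $v_0(k)$ larger than $gu$ for each of these pairs, and apply Lemma~\ref{encode}. \qed

\medskip
By merging classes, a complete resolution gives every chain of large sets that the counting conditions allow.

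\begin{lemma}\label{merge}
Suppose that there is a complete resolution of type $g^u$. Let $k=t_0\ge t_1\ge\dots\ge t_s\ge1$, let $\mu_0=1$, and let $\mu_1,\dots,\mu_s$ be positive integers. The following are equivalent.

{\rm(1)} There are partitions $\Sigma_1,\dots,\Sigma_s$ of $\T_k$, each refined by the next, such that $\Sigma_j$ is a $t_j$-$(k,\mu_j)$-LGDD$(g^u)$.

{\rm(2)} For $1\le j\le s$, the index $\mu_j$ is $t_j$-admissible and divides $\nu_j=\mu_{j-1}\rho_{t_j+1}\cdots\rho_{t_{j-1}}$.
\end{lemma}

\begin{proof}
Put $\Sigma_0=\Pi_k=\{\T_k\}$. A class of $\Sigma_{j-1}$, viewed as a design of strength $t_j$, has index $\nu_j$. So (1) implies (2).

Assume (2), and suppose that $\Sigma_{j-1}$ has been built so that its classes are unions of classes of $\Pi_{t_{j-1}}$. Each of them is then a union of $\nu_j/\lambda_{t_j}$ classes of $\Pi_{t_j}$. Since $\lambda_{t_j}\mid\mu_j$ and $\mu_j\mid\nu_j$, we can merge these in batches of $\mu_j/\lambda_{t_j}$. This gives $\Sigma_j$, whose classes are unions of classes of $\Pi_{t_j}$.
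\end{proof}

\noindent{\bf Proof of Theorem \ref{Main-L}:}
The conditions are necessary by Theorem~\ref{Ne}, and because a partition of $X$ into blocks requires $k\mid gu$. For sufficiency, use Theorem~\ref{Main-R} and Lemma~\ref{merge} with $(t_1,\mu_1)=(t,\lambda)$, where $\nu_1=\Delta_t$. If $k\mid gu$, then $1$ is $1$-admissible, and we may add $(t_2,\mu_2)=(1,1)$. The classes of $\Sigma_2$ are partitions of $X$, so every member of $\Sigma_1$ is resolvable. \qed

\medskip
We close this section with two remarks on the hypotheses of Theorem~\ref{Main-L}.

First, nothing is lost by taking groups of equal size. Suppose that a large set with $1\le t<k\le u$ exists on groups of sizes $g_1,\dots,g_u$, and let $e_r$ be the $r$th elementary symmetric polynomial. All transverse $t$-sets lie in equally many transverse $k$-sets, so $e_{k-t}(g_i:i\notin S)$ is the same for all $t$-subsets $S$ of $U$. Let $a\ne b$, and let $S'$ be a $(t-1)$-set avoiding both. Comparing $S'\cup\{a\}$ with $S'\cup\{b\}$ gives
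$$(g_b-g_a)\,e_{k-t-1}\big(g_i:i\notin S'\cup\{a,b\}\big)=0.$$
The second factor is positive since $u\ge k$, so $g_a=g_b$.

Second, the bound on $gu$ cannot be dropped. For $u=k\ge3$, $t=2$ and $\lambda=1$, the necessary conditions hold for every $g$. In such a design with $g\ge2$, take a block $B$ and a point $x\notin B$. The $k-1$ points of $B$ outside the group of $x$ lie in different blocks through $x$, and there are only $g$ blocks through $x$. So $g\ge k-1$, and hence $v_0(k)>k(k-2)$ for $k\ge4$. For $g=k-1$ the design is equivalent to a projective plane of order $k-1$, and one such design yields a large set by translation \cite[Theorem 2]{EZ}. Determining the exceptions for all $k$ therefore includes the existence problem for finite projective planes.

\section{The spectrum for simple $t$-$(k,\lambda)$-GDD$(g^u)$}

We prove a little more than Theorem~\ref{Main-S}, allowing several designs of different indices.

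\begin{lemma}\label{disjoint}
Let $1\le t<k\le u$ and $gu\ge v_0(k)$. There are simple $t$-$(k,\mu_j)$-GDD$(g^u)$s, $1\le j\le s$, no two with a common block, if and only if every $\mu_j$ is $t$-admissible and $\mu_1+\dots+\mu_s\le\Delta_t$. If $k\mid gu$, they can all be chosen resolvable.
\end{lemma}

\begin{proof}
The union of such designs is a simple design of index $\sum_j\mu_j$, so the conditions are necessary by Theorem~\ref{Ne}.

Conversely, take a complete resolution from Theorem~\ref{Main-R}. The partition $\Pi_t$ has $\Delta_t/\lambda_t$ classes, and the integers $\mu_j/\lambda_t$ have sum at most $\Delta_t/\lambda_t$. Form the $j$th design as the union of $\mu_j/\lambda_t$ classes, using no class twice. If $k\mid gu$, then $\lambda_1=1$ and the classes of $\Pi_1$ are partitions of $X$. Each of our designs is a union of such classes, and so is resolvable.
\end{proof}

In particular, for $gu\ge v_0(k)$ and $t$-admissible $\lambda$, the largest number of pairwise disjoint simple $t$-$(k,\lambda)$-GDD$(g^u)$s is exactly $\lfloor\Delta_t/\lambda\rfloor$.

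\medskip
\noindent{\bf Proof of Theorem \ref{Main-S}:}
Take $s=1$ in Lemma~\ref{disjoint}, and recall that a resolvable design requires $k\mid gu$. \qed

\begin{thebibliography}{99}\small

\bibitem{Bar} Z. Baranyai, The edge-coloring of complete hypergraphs I, {\it J. Combin. Theory Ser. B} 26 (1979), 276--294.

\bibitem{Bl1} J. L. Blanchard, A construction for Steiner 3-designs, {\it J. Combin. Theory Ser. A} 71 (1995), 60--66.

\bibitem{Bl2} J. L. Blanchard, A construction for orthogonal arrays with strength $t\ge3$, {\it Discrete Math.} 137 (1995), 35--44.

\bibitem{EZ} T. Etzion and J. Zhou, Large sets with multiplicity, arXiv:2007.09608.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, {\it J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{K2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{K3} P. Keevash, Coloured and directed designs, in: {\it Building Bridges II}, Bolyai Soc. Math. Stud. 28, Springer, 2019. Theorem numbers refer to arXiv:1807.05770.

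\bibitem{Lei} J. Lei, Completing the spectrum for LGDD$(m^v)$, {\it J. Combin. Des.} 5 (1997), 1--11.

\bibitem{Mo} H. Moh\'acsy, The asymptotic existence of group divisible designs of large order with index one, {\it J. Combin. Theory Ser. A} 118 (2011), 1915--1924.

\bibitem{MR} H. Moh\'acsy and D. K. Ray-Chaudhuri, An existence theorem for group divisible designs of large order, {\it J. Combin. Theory Ser. A} 98 (2002), 163--174.

\bibitem{NCJ} X. Niu, H. Cao and R. Javadi, The spectrum for large sets of $(3,\lambda)$-GDDs of type $g^u$, arXiv preprint, April 2018.

\bibitem{WLS} X. Wang, S. Li and M. Shi, The existence of generalized Steiner systems, arXiv:2611.26226.

\bibitem{W72} R. M. Wilson, An existence theory for pairwise balanced designs II, {\it J. Combin. Theory Ser. A} 13 (1972), 246--273.

\bibitem{W73} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, {\it Utilitas Math.} 4 (1973), 207--215.

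\bibitem{W74} R. M. Wilson, Constructions and uses of pairwise balanced designs, {\it Math. Centre Tracts} 55 (1974), 18--41.

\end{thebibliography}

\end{document}
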